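# Ranking Functions for Monotonicity Constraints in Near-Optimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A terminating monotonicity constraint system $\mathcal B$ with $n$ variables has a lexicographic ranking function with at most $B_n$ vectors per flow-point, where $B_n$ is the ordered Bell number. Ben-Amram's construction of such a function takes time $O(|\mathcal B|\,n^{2n+1})$ and is quadratic in $B_n$. We give a construction that takes time $|\mathcal B|\,B_n\,n^{O(1)}$. This is optimal up to the polynomial factor, because the output can require $\Omega(|\mathcal B|\,B_n/n^4)$ distinct vectors. We also show that the worst-case number of vectors at a flow-point is exactly $B_n$, even for size-change graphs. The main tool is an exact decomposition of a monotonicity constraint into steps that together pass through only $B_n\,n^{O(1)}$ orderings.

## 1. Introduction

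A global ranking function certifies termination by decreasing at every step of a program. We study the construction of such functions for *monotonicity constraint systems* (MCS), which are abstract programs whose transitions are conjunctions of order relations among the old and new values of $n$ variables. They include the size-change graphs of the size-change termination (SCT) method [12].

Ben-Amram [1] proved that every terminating MCS $\mathcal B$ has a ranking function of a simple form. At each flow-point, the relative order of the variables selects a vector of variables and constants, and the value of this vector descends lexicographically. There are at most $B_n$ vectors per flow-point, where

$$B_n\sim \frac{n!}{2(\ln 2)^{n+1}}$$

is the number of orderings of $n$ variables with ties allowed. The construction takes time $O(|\mathcal B|\,n^{2n+1})$.

This leaves two gaps. The running time is quadratic in $B_n$, because the algorithm *fully elaborates* the system: it copies each transition once for every pair of orderings. Also, the known lower bound on the number of vectors, $(n-1)!$ (see [4] and [1, §6.3]), is exponentially smaller than $B_n$. We close both gaps, the first up to a factor polynomial in $n$.

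- Termination can be decided, and a ranking function of the same form constructed, in time $|\mathcal B|\,B_n\,n^{O(1)}$ (Theorem 5.3). No restriction is placed on the constraints.
- Some systems need $\Omega(|\mathcal B|\,B_n/n^4)$ distinct vectors, so this running time is optimal up to $n^{O(1)}$ (Theorem 6.1).
- Some SCT instances need all $B_n$ vectors at one flow-point (Theorem 6.2).

We replace full elaboration by a *sparse elaboration*. A transition is executed by a nondeterministic procedure that discards the old values and produces the new ones gradually. The procedure alternates between splitting the constraint graph along a maximum independent set and sweeping upward through the values. Sections 3 and 4 describe and count its configurations, and Section 5 ranks them.

### Prior Work

Lee [11] gave the first general ranking-function construction for SCT, with a triply exponential bound. Ben-Amram and Lee [4] obtained singly exponential bounds for fan-in free and fan-out free graphs, and introduced lower bounds for this problem. Termination of general monotonicity constraints was studied by Codish, Lagoon and Stuckey [5]. The closest work is [1], which was extended to the integers in [2]. We know of no later improvement of its bounds, even for SCT.

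Decision procedures for SCT based on closure and on Büchi complementation are analysed in [9, 6]. Schewe [13] reduces the out-degree of complement automata by restricting attention to maximal successors. That saving is analogous to ours, but a general monotonicity constraint can bound a new value from both sides and need not have a maximal successor ordering.

Our splitting rule is a form of the Dulmage–Mendelsohn decomposition [8]. Algorithm 5.1 adapts the algorithm of [1, §6.2], which rests on the thread preservers of [3]. The new parts are the sparse elaboration, its analysis, and the lower bounds.

## 2. Basic Definitions

This section fixes terminology, mostly following [1], and states the result that we use from that paper.

### 2.1 Systems and termination

An MCS $\mathcal B$ has a control-flow graph on $m$ *flow-points*, and variables $x_1,\dots,x_n$. Each flow-point has an *invariant*, a conjunction of constraints $u<v$ and $u\le v$ among the variables. Each arc carries a *monotonicity constraint* (MC), a conjunction of such constraints among $x_1,\dots,x_n,x_1',\dots,x_n'$. The number of MCs is $|\mathcal B|$, and we assume $|\mathcal B|\ge m$. In an *SCT instance* the invariants are trivial and all constraints have the form $x_i>x_j'$ or $x_i\ge x_j'$.

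A *state* $(f,\sigma)$ consists of a flow-point and an assignment of values from a well-ordered set $\mathit{Val}$. A *transition* is a pair of states that satisfies an MC and the invariants at its ends. The system *terminates* if it has no infinite run for any $\mathit{Val}$.

The MCs along a control-flow path form a *multipath*. A *thread* in it is a sequence of variables at consecutive positions, each constrained to be at least the next. It is *infinitely descending* if infinitely many of these constraints are strict.

### 2.2 Orderings and vectors

An *ordering* of a set of variables is a total preorder, and its *classes* are the sets of tied variables. We use the elementary bounds $nB_{n-1}\le B_n\le(2n-1)B_{n-1}$ and the classical identities (see [10])

$$\sum_{k\ge0}\binom kj2^{-k-1}=1,\qquad B_n=\sum_{k\ge0}k^n2^{-k-1}.\tag{1}$$

**Definition 2.1 (vector ranking function).** A *vector* is a tuple with natural numbers in its odd positions and distinct variables in its even positions. A *vector ranking function* assigns a vector $\mathbf v_{f,\pi}$ to each flow-point $f$ and each ordering $\pi$ allowed by its invariant. If $\sigma$ has ordering $\pi$, the rank of $(f,\sigma)$ is $\mathbf v_{f,\pi}\sigma$, obtained by substituting the values. The rank must decrease lexicographically in every transition, for every $\mathit{Val}$. A proper prefix counts as smaller.

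This is the form produced by the algorithm of [1]. As in that algorithm, a vector may end with a constant.

### 2.3 Total systems

An MCS is *fully elaborated* if each invariant fixes an ordering and each MC is satisfiable and closed under logical consequence.

**Theorem 2.2** ([1, §5.3]). *A fully elaborated MCS terminates if and only if each of its infinite multipaths has an infinitely descending thread.*

**Definition 2.3 (total system).** In a *total* system, each flow-point has its own variables, with invariant $z_1<\dots<z_r$ for some $r\ge1$ that may depend on the flow-point. Each MC is an ordering of all its source and target variables that is consistent with the invariants.

Padding flow-points with copies of $z_1$ makes a total system fully elaborated. Hence Theorem 2.2 applies to total systems.

## 3. Decomposing a Monotonicity Constraint

In this section we describe a procedure that executes a single MC. Fix a satisfiable MC $G$ with the two invariants conjoined to it. Let $X$ and $Y$ be its source and target variables, called its two *sides*. Here $\mathit{Val}$ may be any totally ordered set.

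### 3.1 Blocks

Choose a maximal family of disjoint pairs $(x,y)\in X\times Y$ such that $G$ implies $x=y$. Let $P_0$ be the set of unpaired variables.

Consider the constraints of $G$ that join the two sides within $P_0$. For such a constraint $u\le v$ or $u<v$, call $u$ a *lower neighbour* of $v$, and a *strict* one in the second case. These constraints form a directed bipartite graph. It is acyclic, because a cycle would either contradict satisfiability or give another pair.

A *block* is a subset $P\subseteq P_0$, together with the graph induced on it. Neighbours are always taken within the block under discussion. A variable is *minimal* if it has no lower neighbour. Put

$$P_X=P\cap X,\qquad P_Y=P\cap Y,\qquad w(P)=\max(|P_X|,|P_Y|),$$

and let $\alpha(P)$ be the maximum size of an independent set in $P$.

**Definition 3.1 (types of blocks).** A block is *one-sided* if $P_X$ or $P_Y$ is empty. It is *reducible* if some maximum independent set meets both sides. All other blocks are *irreducible*. For a reducible block, fix such a set $I$ and put

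$$P_1=(P_X\cap I)\cup(P_Y\setminus I),\qquad P_2=(P_X\setminus I)\cup(P_Y\cap I).$$

One can test reducibility and find $I$ in polynomial time. Try each non-adjacent pair $x,y$ as members of $I$, and find a maximum independent set among their common non-neighbours by bipartite matching.

**Lemma 3.2.**

1. *If $P$ is reducible, then $P_1,P_2$ are nonempty and*
$$\alpha(P_1)=w(P_1)=|P_X\cap I|,\qquad \alpha(P_2)=w(P_2)=|P_Y\cap I|.$$
*Every constraint between $P_1$ and $P_2$ joins $P_Y\setminus I$ to $P_X\setminus I$.*
2. *If $P$ is irreducible, then it contains a constraint and $\alpha(P)=w(P)$. Deleting a set that meets both sides decreases $\alpha$.*

*Proof.* (1) If $J\subseteq P_1$ is independent, so is $J\cup(P_Y\cap I)$. Hence $|J|\le|P_X\cap I|$. Both sides of $P_1$ are independent, and one of them is $P_X\cap I$. This gives the equalities for $P_1$, and $P_2$ is symmetric. The other assertions hold because $I$ is independent and meets both sides.

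(2) Every maximum independent set lies in one side, so it equals $P_X$ or $P_Y$. All three assertions follow. ∎

### 3.2 Floors and events

The procedure works relative to a *floor* $t\in\mathit{Val}$ and forgets values below it. The *truncation* of $a$ at $t$ is $a$ if $a\ge t$, and a special symbol $\bot$ otherwise. A truncated value gives a *description* of its variable $v$: either "$v=a$" or, for $\bot$, "$v<t$". We also use the description "$v\le t$", which *agrees* with both of the truncated values $t$ and $\bot$.

A constraint is *certified* if it follows by transitivity from the descriptions of its two variables and the order of the values they mention.

The procedure also carries two sets $R,Z\subseteq P$. They keep it from treating a group of tied variables in many different orders, and they play no part in soundness. They will always satisfy:

> $(*)$ At least one of $R,Z$ is empty, $Z$ is independent, and every lower neighbour of a member of $Z$ is minimal.

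Fix an enumeration of the variables. Call $z$ *deep* if the block contains three other distinct variables $u,v,u'$ such that:

- $u$ is a strict lower neighbour of $z$;
- $v$ is a lower neighbour of $z$;
- $u'$ is a lower neighbour of $v$.

Call $v$ a *candidate* if it is not minimal, all its lower neighbours are minimal, and neither $v$ nor any of its lower neighbours is in $Z$. List the candidates as $v_1,\dots,v_J$, beginning with those that have a strict lower neighbour.

**Definition 3.3 (events).** An *event* for $(P,R,Z)$ at floor $s$ consists of a set $D\subseteq P$, descriptions of its members, and new sets $R',Z'$. There are two kinds.

- *Long events.* For each deep $z\in R$, fix witnesses $u,v,u'$. There are two events with $D=\{z,v,u,u'\}$. Both have the descriptions $z=s$, $v=s$ and $u<s$. One has $u'=s$ and the other has $u'<s$. The set $R'$ consists of the members of $R\setminus D$ that follow $z$ in the enumeration, and $Z'=\emptyset$.
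- *Short events.* For each $j\le J$, fix a lower neighbour $u$ of $v_j$, strict if possible. There is one event with $D=\{u,v_j\}$. It has the description $v_j=s$, together with $u<s$ if $u$ is strict and $u\le s$ otherwise. Here $R'=\emptyset$ and $Z'=Z\cup\{v_1,\dots,v_{j-1}\}$.

A long event removes two variables from each side, and a short event removes one from each side.

**Lemma 3.4.** *Assume $(*)$. Then $J\le\alpha(P)-|Z|$, and for each event $(P\setminus D,R',Z')$ satisfies $(*)$.*

*Proof.* Let $W=Z\cup\{v_1,\dots,v_J\}$, a disjoint union. All lower neighbours of members of $W$ are minimal, so no candidate is a lower neighbour of a member of $W$. By definition, no member of $Z$ is a lower neighbour of a candidate. Thus $W$ is independent, which proves the inequality.

In a short event, $u$ is neither a candidate nor in $Z$, so $Z'\subseteq W\setminus D$. Minimal variables stay minimal in a smaller block, so $(*)$ holds. For long events $(*)$ is immediate. ∎

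### 3.3 The procedure

The following procedure is nondeterministic. A failed check aborts the run.

**Algorithm 3.5** ($\mathrm{Convert}(P,t,R,Z)$). The input is an assignment to $P_X$, truncated at $t$. The output is an assignment to $P_Y$, truncated at $t$.

1. If $P$ is one-sided, discard the input and return any output.
2. If $P$ is reducible:
   - (a) Call $\mathrm{Convert}(P_1,t,R\cap P_1,Z\cap P_1)$, retaining the input on $P_X\setminus I$.
   - (b) Check that the constraints between $P_X\setminus I$ and $P_Y\setminus I$ are certified.
   - (c) Call $\mathrm{Convert}(P_2,t,R\cap P_2,Z\cap P_2)$, retaining only the output of (a). Return both outputs.
3. If $P$ is irreducible:
   - (a) Either put $s=t$, or choose $s>t$ and use $(P,\emptyset)$ in place of $(R,Z)$. Truncate the input at $s$ and choose an event at floor $s$.
   - (b) Check that the input agrees with the descriptions on $D\cap X$. Check that the constraints inside $D$, and those between $D$ and $P_X\setminus D$, are certified. Members of $D$ are described by the event.
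   - (c) Call $\mathrm{Convert}(P\setminus D,s,R',Z')$, retaining only the floors and the event.
   - (d) Check that the constraints between $D$ and $P_Y\setminus D$ are certified.
   - (e) Return any output whose truncation at $s$ equals the result of (c) on $P_Y\setminus D$ and agrees with the descriptions on $D\cap Y$.

Every nested call has a smaller block, so runs have bounded length. Condition $(*)$ passes to every nested call.

**Example.** Consider $x_1\le y_1\le x_2$ and $x_1<y_2\le x_2$, with the values $x_1=y_1=1$, $y_2=2$, $x_2=3$. At floor 1, a short event removes $y_1=1$ and $x_1\le1$. The nested call raises the floor to 3, removes $x_2=3$ and $y_2\le3$, and chooses $y_2=2$ on returning. The outer call then certifies $x_1<y_2$, although it no longer holds the value of $x_1$.

**Algorithm 3.6** (executing $G$). The input is an assignment to $X$.

1. Give each paired target variable the value of its partner. Check all constraints of $G$ whose variables now have values.
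2. Choose $t\in\mathit{Val}$. Call $\mathrm{Convert}(P_0,t,P_0,\emptyset)$ on the truncated input, retaining only $t$ and one value for each pair.
3. Check that no returned value is $\bot$. Check all constraints among the target variables and the paired source variables. Return the assignment to $Y$.

### 3.4 Correctness

**Lemma 3.7 (soundness).** *Suppose that the truncations of an assignment $\sigma$ at $t$ are the input and output of a run of $\mathrm{Convert}(P,t,R,Z)$. Then $\sigma$ satisfies the constraints of the block $P$.*

*Proof.* We use induction on $|P|$. A one-sided block has no constraints. In case 2, the induction hypothesis covers $P_1$ and $P_2$, and step (b) covers the remaining constraints by Lemma 3.2. In case 3, the truncations of $\sigma$ at $s$ are the input and output of the nested call, and the descriptions on $D$ are true of $\sigma$. Constraints that meet $D$ were certified, and the others hold by induction. ∎

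Let $\sigma$ satisfy the constraints of $P$. Call $(P,t,R,Z)$ *apt* for $\sigma$ if $(*)$ holds and

- every non-minimal variable has value at least $t$;
- every member of $Z$, and every deep variable outside $R$, has value greater than $t$.

**Lemma 3.8 (completeness).** *An apt call has a run whose input and output are the truncations of $\sigma$ at $t$.*

*Proof.* Again we use induction on $|P|$, and the one-sided case is immediate. Two observations are used throughout.

First, a variable that is non-minimal or deep in a sub-block has the same property in the block.

Second, suppose that the floor is at most the value of every non-minimal variable. Then the upper variable of any constraint keeps its value under truncation. Hence the constraint is certified whenever both its variables are described by their truncated values.

These observations settle the reducible case.

Let $P$ be irreducible, and let $s\ge t$ be the least value of a non-minimal variable. Choose this $s$ in step 3(a). After the possible reset of $R$ and $Z$, the tuple $(P,s,R,Z)$ is apt. It suffices to find an event whose descriptions are true, whose checks succeed, and whose nested call is apt.

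*Case 1: some deep variable has value $s$.* Let $z$ be the first one in the enumeration. By aptness $z\in R$. Its witnesses satisfy $\sigma(u)<s$ and $\sigma(u')\le\sigma(v)\le s$. Since $v$ is not minimal, $\sigma(v)=s$. Thus one of the two long events for $z$ describes $D$ by its truncated values, and the checks succeed.

A deep variable of $P\setminus D$ outside $R'$ either lies outside $R$ or precedes $z$. In both cases its value exceeds $s$, so the nested call is apt.

*Case 2: no deep variable has value $s$.* A non-minimal variable of value $s$ whose lower neighbours are all minimal is a candidate, because members of $Z$ have values above $s$. Such a variable exists: by acyclicity, some non-minimal variable of value $s$ has no lower neighbour that is also non-minimal of value $s$.

Take the short event for the first candidate $v_j$ of value $s$. Its descriptions are true. Earlier candidates and all deep variables have values above $s$, so the nested call is apt.

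If $u$ is strict, the descriptions are truncated values and the checks succeed. Otherwise $v_j$ has no strict lower neighbour, and $u$ is described by $u\le s$. Since $u$ is minimal, the only checks in doubt concern strict constraints $u<z$. They succeed if $\sigma(z)>s$.

Suppose instead that $\sigma(z)=s$. If $z$ has a non-minimal lower neighbour, then $z$ is deep, contrary to the case assumption. (The four variables are distinct because $u$ is minimal and the graph is acyclic and bipartite.) Otherwise $z$ is a candidate with a strict lower neighbour. It then precedes $v_j$ in the list, contrary to the choice of $j$. ∎

**Lemma 3.9.** *Algorithm 3.6 can return $\sigma'$ on input $\sigma$ if and only if $(\sigma,\sigma')$ satisfies $G$.*

*Proof.* Steps 1 and 3 check every constraint except those of the block $P_0$, and Lemma 3.7 covers these. For the converse, choose for $t$ the least value in $\sigma,\sigma'$. The initial call is then apt, and Lemma 3.8 applies. ∎

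## 4. Sparse Elaboration

We now count the configurations of Algorithm 3.6, and turn them into the flow-points of a total system.

### 4.1 Configurations and their types

We observe the algorithm at its start and end, and at the entry and exit of each call. A *configuration* consists of a control part and $O(n)$ stored values.

- The control part records the observation point and the stack: the blocks, the sets $R,Z$, the chosen events, and where the floor was raised.
- The stored values are the floors, the retained values, and the current input or output.

A configuration is *well formed* if its control part follows the rules of the algorithm, its floors increase exactly where the control part says so, and each truncated value is $\bot$ or at least the floor of its call. All reachable configurations are well formed.

The *type* of a configuration records its control part, which stored values are $\bot$, and the ordering of the other stored values. Well-formedness depends only on the type.

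### 4.2 Counting

Define

$$b_1=2,\qquad b_{p+1}=(b_p+1)\left(1+2/b_p^2\right)^2 .$$

Then $b_p\ge p+1$. Also $b_{p+1}-b_p-1\le 8/b_p\le 8/(p+1)$, and so

$$p+1\le b_p\le p+1+8\ln p.\tag{2}$$

Take $\mathit{Val}=\{1,\dots,k\}$. For a call $(P,t,R,Z)$, let $p=k-t+1$ be the number of values at or above its floor, and put

$$\Phi=b_p^{\,w(P)}\left(1+\frac1{b_p}\right)^{\alpha(P)-|Z|}\left(1+\frac2{b_p^2}\right)^{|R|},\qquad h(P)=\max(1,\,2|P|-1).$$

**Lemma 4.1.** *For a call on an irreducible block, the sum of the potentials $\Phi$ of the nested calls, over all choices of $s$ and of the event, is at most the potential of the call.*

*Proof.* First keep the floor fixed. Write

$$b=b_p,\quad q=1+1/b,\quad r=1+2/b^2,\quad w=w(P),\quad \lambda=\alpha(P)-|Z|,\quad \mu=|R|.$$

The $j$th short event decreases $w$ by one, decreases $\alpha$ by at least one (Lemma 3.2), adds $j-1$ members to $Z$, and empties $R$. By Lemma 3.4 there are at most $\lambda$ short events. They contribute at most

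$$\sum_{j=1}^{\lambda}b^{w-1}q^{\lambda-j}=b^w(q^\lambda-1).$$

Long events exist only if $R\neq\emptyset$, and then $Z=\emptyset$. A long event for the $j$th member of $R$ decreases $w$ by two, does not increase $\lambda$, and has $|R'|\le\mu-j$. The long events therefore contribute at most

$$\sum_{j=1}^{\mu}2b^{w-2}q^\lambda r^{\mu-j}=b^wq^\lambda(r^\mu-1).$$

Thus all events at the present floor contribute at most

$$b^w(q^\lambda r^\mu-1)=\Phi-b_p^w.\tag{3}$$

Next suppose that the floor is raised, leaving $p'<p$ values. After the reset, $\lambda=\alpha(P)=w$ and $\mu=|P|\le2w$. The potential of the reset tuple is at most

$$\left(b_{p'}\,(1+1/b_{p'})\,(1+2/b_{p'}^2)^2\right)^w=b_{p'+1}^w .$$

By (3), the events at this floor contribute at most $b_{p'+1}^w-b_{p'}^w$. The sum over $1\le p'<p$ telescopes to at most $b_p^w$. Adding (3) proves the lemma. ∎

**Lemma 4.2.** *Fix a call, its floor, and everything stored outside it. At most $2h(P)\Phi$ well-formed configurations lie at the entry or exit of this call or of a call nested in it.*

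*Proof.* We use induction on $|P|$. A truncated value has $p+1\le b_p$ possibilities. Hence the entry and exit of the call itself account for at most $2b_p^{w(P)}\le2\Phi$ configurations. This settles the one-sided case.

Suppose that $P$ is reducible. During the first nested call, $|P_X\setminus I|$ values are retained, and Lemma 3.2 gives

$$w(P_1)+|P_X\setminus I|=|P_X|\le w(P).$$

Likewise $w(P_2)+|P_Y\setminus I|\le w(P)$. The two numbers $\alpha(P_i)-|Z\cap P_i|$ are nonnegative and have sum $\alpha(P)-|Z|$. Also $|R\cap P_i|\le|R|$. So the potential of either nested call, multiplied by the number of choices for the retained values, is at most $\Phi$. The total is at most

$$2\bigl(1+h(P_1)+h(P_2)\bigr)\Phi=2h(P)\Phi.$$

If $P$ is irreducible, only $s$ and the event are added to the stored information. Since $h(P\setminus D)\le h(P)-1$, Lemma 4.1 bounds the total by $2\Phi+2(h(P)-1)\Phi$. ∎

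**Lemma 4.3.** *There are $B_n\,n^{O(1)}$ well-formed types.*

*Proof.* Let $N_k$ count the well-formed configurations over $\{1,\dots,k\}$. Suppose that there are $e$ pairs. Then $w(P_0)=n-e$, and both $\alpha(P_0)$ and $|P_0|$ are at most $2(n-e)$. The initial call has potential at most

$$\bigl(b_{p+1}(1+1/b_p)\bigr)^{n-e}\le(b_{k+1}+4)^{n-e}.$$

For $k\ge1$, put $\kappa_k=k+\lceil12\log_2(k+1)\rceil$. By (2), $b_{k+1}+4\le\kappa_k$. The paired values and the first floor have at most $k^{e+1}$ possibilities, so Lemma 4.2 gives $N_k=O(n\,\kappa_k^{\,n+1})$. Also $N_0=0$.

A type with $j$ distinct values has exactly $\binom kj$ realizations over $\{1,\dots,k\}$. By (1), the number of types is therefore $\sum_kN_k2^{-k-1}$. The sequence $\kappa_k$ is strictly increasing, and $2^{-k}\le2\kappa_k^{12}\,2^{-\kappa_k}$. Using (1) again, the number of types is at most

$$O(n)\sum_{\kappa\ge0}\kappa^{n+13}2^{-\kappa-1}=O(nB_{n+13})=O(n^{14}B_n).\qquad∎$$

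### 4.3 The elaborated system

A *step* leads from one configuration to the next. Its type consists of the types of the two configurations and the joint ordering of their values. All checks and choices depend only on this information.

**Theorem 4.4.** *From an MCS $\mathcal B$ one can construct, in time $|\mathcal B|\,B_n\,n^{O(1)}$, a total system $\mathcal A$ with $O(n)$ variables per flow-point and the following properties.*

1. *It has a flow-point $(f,\pi)$ for each flow-point $f$ of $\mathcal B$ and each ordering $\pi$ allowed at $f$. Its variables are the classes of $\pi$, so states of $\mathcal B$ can be identified with states at these flow-points.*
2. *The remaining, internal, flow-points induce an acyclic graph.*
3. *Over any total order, $\mathcal B$ has a transition from one state to another if and only if $\mathcal A$ has a nonempty run between them whose intermediate flow-points are internal.*

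*In particular, $\mathcal A$ terminates if and only if $\mathcal B$ does.*

*Proof.* Discard the unsatisfiable MCs. For each remaining MC $G:f\to g$, explore the configuration types of Algorithm 3.6, starting from the orderings allowed at $f$. Each type becomes a flow-point, with one variable for each distinct stored value. Each step type becomes an MC. Initial and final types are identified with the flow-points $(f,\pi)$ and $(g,\pi')$. Property 2 holds because runs have bounded length, and property 3 is Lemma 3.9.

To count step types, call a step *generating* if it executes 3(d)–(e), or executes case 1 with $P_Y\ne\emptyset$.

A non-generating step introduces at most one new value, a floor, and chooses among $O(n)$ events. Hence there are $O(n^2)$ such step types with a given source type.

For a generating step, count by the target type instead. In case 1 the source is determined. In case 3 it is determined by the event and the position of $s$ in the ordering, since the output of the nested call is recovered by truncation. This again gives $O(n^2)$ step types. By Lemma 4.3 there are $B_n\,n^{O(1)}$ step types for each $G$.

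The steps leaving a given type can be listed with polynomial delay. This is clear for non-generating steps. For a generating step, the checks depend only on the source. After making them, insert the output values into the ordering one at a time, in all permitted ways. Every partial choice can be completed, because each variable can take its previous truncated value, $s$, or $\bot$, as appropriate. Types have descriptions of polynomial length and can be stored in a radix tree. The exploration thus takes polynomial time per step type. ∎

## 5. Constructing a Global Ranking Function

It remains to rank a total system in time linear in its number of MCs. We use the method of [1, §6.2]. We include a proof because our flow-points have varying numbers of variables.

### 5.1 Total systems

The algorithm marks some variables as *frozen*. It maintains the property that each remaining MC equates the frozen variables of its source, one to one, with those of its target.

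**Algorithm 5.1** (ranking a total system). Start with empty vectors and no frozen variables. Repeat the following steps until all flow-points are finished.

1. Number the strongly connected components of the unfinished part in reverse topological order. Append to each vector the number of its component, and delete the MCs between components. A component with no MC is finished.
2. Given an MC and an unfrozen source variable $z$, the *successor* of $z$ is the largest unfrozen target variable that is at most $z$, if there is one. Call $z$ *safe* if successors can be taken along every finite path from its flow-point. If an unfinished flow-point has no safe variable, report non-termination.
3. At each unfinished flow-point $q$, append the least safe variable $z_q$ to the vector and freeze it. Delete each MC $q\to q'$ in which $z_q$ is greater than the target variable $z_{q'}$.

**Lemma 5.2.** *Let $\mathcal A$ be total, with at most $r$ variables per flow-point. In time linear in the size of its control-flow graph and polynomial in $r$, Algorithm 5.1 either correctly reports non-termination or returns a vector ranking function.*

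*Proof.* The successor of a safe variable is safe. Hence in step 3 every MC $q\to q'$ implies that $z_q$ is at least the target variable $z_{q'}$. The MCs that survive equate the two, which maintains the property of frozen variables. When an MC is deleted, the vectors at its ends have equal values in all earlier positions and a strict decrease in the new one. Every MC is eventually deleted, so the output is a ranking function.

Each round freezes a new variable at every unfinished flow-point. Thus no variable is repeated, and there are at most $r+1$ rounds. In a round, the unsafe variables are found by backward search in the successor graph, starting from the variables that lack a successor under some MC. This gives the time bound.

Suppose now that $q$ has no safe variable. Choose a path from $q$ along which the successors of its largest unfrozen variable run out, or the empty path if all its variables are frozen. Extend it within the component to a nonempty closed path $M$. Successors are monotone, so no thread consisting of unfrozen variables spans $M$.

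Every infinite thread in $M^\omega$ therefore visits frozen variables infinitely often. These variables form finitely many chains of equalities, so the thread meets one chain infinitely often. But a thread that meets a chain and later descends strictly stays strictly below that chain. Hence no thread in $M^\omega$ is infinitely descending. By Theorem 2.2, $\mathcal A$ does not terminate. ∎

### 5.2 General systems

**Theorem 5.3.** *Let $\mathcal B$ be an MCS with $m$ flow-points and $n$ variables. In deterministic time*

$$|\mathcal B|\cdot B_n\cdot n^{O(1)}$$

*one can decide whether $\mathcal B$ terminates and, if it does, construct a vector ranking function. The function has at most $B_n$ vectors per flow-point, and its constants are at most $mB_n$.*

*Proof.* Apply Algorithm 5.1 to the system of Theorem 4.4. If it succeeds, keep the vectors at the flow-points $(f,\pi)$, and represent each class of $\pi$ by one of its variables. Every transition of $\mathcal B$ is a nonempty run of $\mathcal A$, so the rank decreases.

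At most $mB_n$ vectors are kept. In each odd position, replace the constants that occur there by their ranks, using bucket sort. This preserves all comparisons and gives the bound on the constants. ∎

## 6. Lower Bounds

This section shows that the bounds of Theorem 5.3 are close to best possible. The systems below terminate over every well-order. The lower bounds hold even if the ranking function is only required to work over $\mathbb N$.

### 6.1 Monotonicity constraints

**Theorem 6.1.** *For all $n\ge2$ and $\ell\ge1$ there is a terminating MCS with $n$ variables and $O(\ell n^4)$ MCs for which every vector ranking function has at least $\ell B_n$ distinct vectors. This remains true if vectors may repeat variables.*

*Proof.* First let $\ell=1$. The *key* of an ordering is $(c_2,\dots,c_n)$, where

$$c_j=|\{i<j:x_i<x_j\}|+|\{i<j:x_i\le x_j\}|.$$

Given the ordering of $x_1,\dots,x_{j-1}$, the number $c_j$ increases strictly with the position of $x_j$. So the key determines the ordering. The system repeats the following two phases, starting and ending at a flow-point $f$.

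*Advance.* Choose $i<j$ and keep $x_1,\dots,x_{j-1}$ unchanged. Require either $x_j<x_i\le x_j'$ or $x_j\le x_i<x_j'$. Leave the later variables unconstrained. This increases the key lexicographically.

*Lift.* Perform $n$ steps, with a step counter and a flag in the control flow. The flag is initially off. Each step chooses a variable of minimum value and changes only that variable. If the flag is off, the variable moves above all current values. If the flag is on, it moves to the current maximum. The flag is then set exactly when another variable shared the old value of the chosen one. A step is a union of $O(n^3)$ MCs, obtained by guessing the chosen variable, a maximum variable, and a tied variable if there is one.

The lift moves the classes, in increasing order, above all the old values. It therefore preserves the ordering. Each pass increases the key, so the system terminates.

Let $\pi$ have a smaller key than $\pi'$. Take $\sigma$ with ordering $\pi$ whose values are positive multiples of $n$. There is enough room between these values for one advance to reach ordering $\pi'$. The lift then reaches an assignment $\sigma'$ with ordering $\pi'$ and with all values greater than those of $\sigma$. If $\pi$ and $\pi'$ had the same vector $\mathbf v$ at $f$, then $\mathbf v\sigma'\ge\mathbf v\sigma$, a contradiction.

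For general $\ell$, take $\ell$ copies and join the flow-point $f$ of each to that of the next by an unconstrained MC. Any state at $f$ in one copy reaches every state at $f$ in a later copy. The same argument shows that all $\ell B_n$ vectors are distinct. ∎

### 6.2 Size-change graphs

Size-change graphs cannot test the ordering of the variables, so a different argument is needed. It uses the requirement that a vector does not repeat a variable.

**Theorem 6.2.** *For $1\le C\le n$ there is a terminating SCT instance with $n$ variables, $O(n(n+1)^{2C})$ graphs, and a flow-point $f$ with the following property. Every vector ranking function assigns distinct vectors at $f$ to the orderings whose classes have size at most $C$.*

*In particular, some SCT instance needs $B_n$ vectors at one flow-point, and some instance of size $n^{O(\log n)}$ needs $(1-o(1))B_n$.*

*Proof.* For $S\subseteq\{1,\dots,n\}$, put $c(S)=\sum_{i\in S}2^i$. For each pair $S,T$ of sets of size at most $C$ with $c(S)>c(T)$, let $u=\min S$ and add a loop

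$$f\to g_0\to\dots\to g_n\to f$$

through new flow-points. Its graphs are as follows.

- From $f$ to $g_0$: $x_i\ge x_u'$ for $i\in S$, and $x_i\ge x_i'$ for $i\notin S\cup T$.
- From $g_{i-1}$ to $g_i$: $x_j\ge x_j'$ for all $j$. If $i\notin S\cup T$, there is a second graph in which $x_i\ge x_i'$ is replaced by $x_u>x_i'$.
- From $g_n$ to $f$: $x_i\ge x_i'$ for $i\notin S\cup T$, $x_u\ge x_i'$ for $i\in T$, and $x_u>x_i'$ for $i\in S\setminus T$.

*Termination.* Consider the multiset with $2^i$ copies of the value of each $x_i$. Let $a$ be the least value on $S$ at the start of a pass. Each variable outside $S\cup T$ either does not increase or ends below $a$. The variables of $S\cup T$ contribute at least $c(S)$ elements $\ge a$ before the pass. Afterwards they contribute at most $c(T)$ copies of $a$ and nothing larger. So each pass decreases the multiset in the well-founded order of [7].

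*Distinctness.* Suppose that two orderings $\pi\ne\pi'$, with classes of size at most $C$, have the same vector $\mathbf v$ at $f$. List their classes from the top. Let $U$ be the union of the initial classes on which they agree, and let $S\neq T$ be the next classes of $\pi$ and $\pi'$. By symmetry we may assume $c(S)>c(T)$.

Put $a=3n+1$. Choose three assignments that agree on $U$, where their values exceed $a$:

- $\sigma$ has ordering $\pi$, value $a$ on $S$, and its remaining values in $[1,n]$;
- $\sigma'$ has ordering $\pi'$, value $a$ on $T$, and its remaining values in $[n+1,2n]$;
- $\sigma''$ has ordering $\pi'$, and all its values outside $U$ are in $[2n+1,3n]$.

The loop for $(S,T)$ leads from $\sigma$ to $\sigma'$ through a state $(g_0,\tau)$. Here $\tau$ agrees with $\sigma$ outside $S\cup T$, gives $x_u$ the value $a$, and is 0 on the rest of $S\cup T$. If $\mathbf w$ is the vector of this state, then

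$$\mathbf v\sigma>\mathbf w\tau>\mathbf v\sigma'.$$

Let $p$ be the first position where the two outer tuples differ. It holds a variable $x_i$ with $\sigma(i)>\sigma'(i)$, which forces $i\in S\setminus T$. The tuple $\mathbf w\tau$ agrees with both outer tuples before $p$, and its entry at $p$ lies in $(n,a]$. The only variable with such a value under $\tau$ is $x_u$, so $\mathbf w$ has $x_u$ at position $p$. Since $\mathbf w$ does not repeat $x_u$, no earlier variable position has value $a$.

The variables of $\mathbf v$ before $p$ have equal values under $\sigma$ and $\sigma'$, so their indices lie in $U\cup(S\cap T)$. None has value $a$, so all lie in $U$. It follows that $\mathbf v\sigma''$ agrees with $\mathbf v\sigma'$ before $p$ and is greater at $p$. But the loop for $(T,\emptyset)$ leads from $\sigma'$ to $\sigma''$. This is a contradiction.

*The special cases.* Taking $C=n$ gives $B_n$ vectors. The number of orderings with a class larger than $C$ is at most

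$$n\sum_{k>C}\binom nkB_{n-k}\le nB_n\sum_{k>C}\frac1{k!}.$$

This is $o(B_n)$ for $C=\lceil\log_2n\rceil$. ∎

## 7. Conclusion and Research Questions

The worst-case number of vectors at a flow-point is exactly $B_n$, both for monotonicity constraints and for size-change graphs. The worst-case time to construct a vector ranking function for an MCS is $|\mathcal B|\,B_n$, up to a factor polynomial in $n$. For SCT instances, Theorem 6.2 shows that our running time is optimal up to a factor $n^{O(\log n)}$.

We have not tried to minimize the polynomial factor. Its degree in our analysis is large, so the improvement is asymptotic, and its practical value is untested. The lower bounds concern explicit vector ranking functions. They leave open whether termination alone can be decided substantially faster.

Finally, Theorem 4.4 preserves the transition relation over every total order, including $\mathbb Z$. It would be interesting to combine it with the ranking functions based on differences of variables in [2].
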